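\documentclass[a4paper,10pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\Hd}{H^1_{\mathrm d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{On Hardy spaces complemented in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

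\begin{document}

\begin{abstract}
We determine which Hardy spaces $H^1(\D^m)$ are isomorphic to complemented subspaces of the Sobolev spaces $W^{k,1}(\T^n)$: this happens if, and only if, $m=1$ and $n\geq 4$. Going beyond the recent discovery of complemented Hilbert subspaces, we prove that $W^{k,1}(\Omega)$ and $BV^k(\Omega)$ contain a complemented copy of the whole space $H^1$ for every $k\geq1$ and every non-empty open set $\Omega\subset\R^n$ with $n\geq4$. On the other hand, we show that the Hilbert-valued Hardy space is not isomorphic to a complemented subspace of $W^{k,1}(\T^n)$ for any $k$ and $n$, which extends Bourgain's theorem on Hardy spaces in one and several variables.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to decide when a Hardy space is isomorphic to a complemented subspace of a Sobolev space with integrable derivatives. We begin by describing the two families of spaces. Let $\T^n=\R^n/\Z^n$ and let $k\geq1$ be an integer. For a function $f$ on $\T^n$, we write $\nabla_kf=(\partial^\alpha f)_{|\alpha|\leq k}$ for the vector of its distributional derivatives of order at most $k$, and $|\cdot|$ for the Euclidean norm. The \emph{Sobolev space} $W^{k,p}(\T^n)$ consists of those $f$ for which
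\[
\|f\|_{k,p}:=\Bigl(\int_{\T^n}|\nabla_kf|^p\Bigr)^{1/p}<\infty .
\]
The \emph{Hardy space} $H^1(\D^m)$ of the polydisc is the closure of the analytic polynomials in $L^1(\T^m)$. We say that a Banach space $X$ \emph{contains a complemented copy} of $Y$ if there are bounded linear operators $S\colon Y\longrightarrow X$ and $R\colon X\longrightarrow Y$ with $RS=\mathrm{Id}_Y$.

Both $W^{k,1}(\T^n)$ and $H^1(\D^m)$ are subspaces of $L^1$-spaces defined by conditions on the Fourier coefficients, and Hardy spaces have long served as a model for the study of Sobolev spaces at the endpoint $p=1$. S.~V.~Kislyakov \cite{Kis} showed that $W^{1,1}(\T^2)$ is not isomorphic to $L^1$, and the survey \cite{PWsurvey} describes the theory which grew from this result. The basic example of a complemented subspace of $H^1(\D)$ which has no counterpart in $L^1$ is the Hilbert space produced by Paley's projection \cite{Paley}. A.~Pe{\l}czy\'nski and M.~Wojciechowski \cite{PWPaley} characterised the anisotropic Sobolev spaces having a translation invariant projection of this kind, and $W^{k,1}(\T^n)$ is not one of them. K.~Kazaniecki, P.~Pakosz and M.~Wojciechowski asked whether $W^{1,1}(\T^n)$ contains a complemented copy of $\ell_2$ at all (see the introduction of \cite{Pham}). This has just been answered by J.~Pham \cite{Pham}: the space $W^{k,1}(\T^n)$ contains such a copy exactly when $n\geq4$. He also proved that all complemented reflexive subspaces of $W^{k,1}(\T^n)$ are isomorphic to Hilbert spaces, as happens in $H^1(\D)$.

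These results lead to the question of whether the Hardy spaces themselves are complemented in the Sobolev spaces. The same question is suggested by the martingale models of $W^{1,1}$ introduced in \cite{ASW}. By a theorem of S.~Janson \cite{Janson}, the models whose increments never have rank one are isomorphic to $H^1$, and there is a model isomorphic to $L^1\oplus H^1$; see \cite{KL} and \cite{PhamMart}. Gradients, however, admit rank-one oscillations in every direction, so Janson's theorem says nothing about $W^{1,1}$ itself. Pham's theorem gives a negative answer for $n\leq3$. To the best of our knowledge, no case with $n\geq4$ had been decided.

Our first result, Theorem \ref{thm:positive}, is that $W^{k,1}(\T^n)$ contains a complemented copy of $H^1(\D)$ for all $k\geq1$ and $n\geq4$. The same is then true for Sobolev spaces and spaces of functions of bounded variation on arbitrary non-empty open subsets of $\R^n$, and the duals of all these spaces contain a complemented copy of $BMO$. This cannot be deduced from the existence of complemented copies of $L^1$ and $\ell_2$ by forming $\ell_1$-sums, see Remark \ref{rem:L1l2}.

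Let us explain what is taken from earlier work and what is new in the proof. To bound a functional on $W^{1,1}$ one has to represent it by a bounded vector field, and one is free to add a divergence-free field. Pham constructs oscillating functionals which can be represented by fields almost orthogonal to any prescribed direction. He adds them one after another at increasing frequencies, each almost orthogonal to the previous sum, and so the size of the result is controlled by the sum of the squares of the coefficients. We use this mechanism, and Lemma \ref{lem:signs} is a variant of his choice of signs. It does not suffice for $H^1$, because the square function of a $BMO$ function is in general unbounded. We therefore use two further divergence-free fields, which act in the direction of the current sum. The first one shortens the sum on the sets where many coefficients are still to come, at the expense of their complements. The second one compensates for the quadratic error made by the first. The sets themselves are produced by a martingale with smooth increments. The general scheme is close in spirit to A.~Uchiyama's constructive proof \cite{Uchiyama} of the Fefferman--Stein decomposition.

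The situation changes when there are several complex variables. J.~Bourgain \cite{Bourgain} proved that $H^1(\D)$ and $H^1(\D^2)$ are not isomorphic, the reason being that $H^1$ contains no complemented copy of the Hilbert-valued space $H^1(\ell_2)$; see also \cite[Theorem 3.1]{KW}. Our second result, Theorem \ref{thm:negative}, says that no space $W^{k,1}(\T^n)$ contains a complemented copy of $H^1(\ell_2)$ either. In view of the first result, this includes Bourgain's theorem. Together with Pham's theorem for $n\leq3$, the two results give the complete answer (Corollary \ref{cor:main}): $W^{k,1}(\T^n)$ contains a complemented copy of $H^1(\D^m)$ if, and only if, $m=1$ and $n\geq4$.

The paper is organised as follows. The subsection below fixes the notation and collects the known results that we need. In Section \ref{sec:fields} we construct the oscillating functions and the divergence-free fields. Section \ref{sec:positive} contains the construction of the complemented copy of $H^1$, and Section \ref{sec:negative} deals with Hardy spaces in several variables.

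\subsection{Some tools on Hardy spaces and on oscillating fields}

Let $\Dy$ be the family of dyadic subintervals of $[0,1)$, and let $I^+$ and $I^-$ be the two halves of $I\in\Dy$. The \emph{dyadic Hardy space} $\Hd$ is the space of scalar families $x=(x_I)_{I\in\Dy}$ such that
\begin{equation}\label{eq:H1}
\|x\|:=\int_0^1\Bigl(\sum_{I\in\Dy}|x_I|^2\one_I\Bigr)^{1/2}<\infty .
\end{equation}
The unit vectors $h_I$, which correspond to the Haar functions, form a $1$-unconditional basis, and $\|h_I\|=|I|$. The space $\Hd(\ell_2)$ is defined by the same formula with $x_I\in\ell_2$. A finitely supported family $a$ is an \emph{atom} if there is $J\in\Dy$ such that $a_I=0$ unless $I\subset J$, and $\sum_I|a_I|^2|I|\leq|J|^{-1}$. A finitely supported family $b$ is a \emph{Carleson family} if
\[
u_J(b):=\frac1{|J|}\sum_{I\subset J}|b_I|^2|I|\leq1\qquad(J\in\Dy).
\]
The next proposition gathers the duality with $BMO$, the atomic decomposition and Maurey's isomorphism \cite{Maurey}. All three can be found in the book \cite{Muller}.

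\begin{proposition}\label{prop:classical}
There is a constant $C_H$ such that the following statements hold.
\begin{enumerate}[(a)]
\item Every finitely supported $x\in\Hd$ satisfies $\|x\|\leq C_H\sup_b\bigl|\sum_Ix_Ib_I|I|\bigr|$, where $b$ runs over the Carleson families.
\item Every finitely supported $x\in\Hd$ is a finite sum $\sum_i\lambda_ia^{(i)}$, where the $a^{(i)}$ are atoms and $\sum_i|\lambda_i|\leq C_H\|x\|$.
\item The complex space $\Hd$ is isomorphic to $H^1(\D)$.
\end{enumerate}
\end{proposition}

The letter $\E$ denotes the average over independent random signs. We will use Khintchine's inequality for vectors $v_j$ in a Hilbert space in the form
\begin{equation}\label{eq:Khintchine}
\E\Bigl|\sum_j\varepsilon_jv_j\Bigr|\leq\Bigl(\sum_j|v_j|^2\Bigr)^{1/2}\leq2\,\E\Bigl|\sum_j\varepsilon_jv_j\Bigr| .
\end{equation}
The following fact is well known (cf.\ \cite{Bourgain}), and we recall the short argument.

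\begin{lemma}\label{lem:polydisc}
If $m\geq2$, then $H^1(\D^m)$ contains a complemented copy of the complex space $\Hd(\ell_2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Khintchine}, for both $Y=\Hd$ and $Y=H^1(\D)$ the norm of a finite sequence $(y_j)$ in the $\ell_2$-valued version of $Y$ is equivalent to $\E\|\sum_j\varepsilon_jy_j\|_Y$. Hence Maurey's isomorphism, applied in each coordinate, identifies $\Hd(\ell_2)$ with $H^1(\D,\ell_2)$. The map $(g_j)\longmapsto\sum_jg_j(z_1)z_2^{2^j}$ is a contraction from $H^1(\D,\ell_2)$ into $H^1(\D^m)$. A left inverse is obtained by setting $z_3=\dots=z_m=0$ and taking the coefficients of $z_2^{2^j}$, and it is bounded by Paley's inequality \cite{Paley} in the variable $z_2$.
\end{proof}

The result below is only needed for the case $n\leq3$ of Corollary \ref{cor:main}.

\begin{theorem}[\mbox{\cite[Theorem 1.1]{Pham}}]\label{thm:Pham}
Let $k,n\geq1$. The real or complex space $W^{k,1}(\T^n)$ contains a complemented copy of $\ell_2$ if, and only if, $n\geq4$.
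\end{theorem}

We turn to oscillating functions. Given $N\in\N$, put $\T_N:=\R^4/N\Z^4$. If $g$ is continuous on $\T_N$ and $\mu$ is a positive multiple of $N$, then $g_\mu(x):=g(\mu x)$ is a function on $\T^4$. By the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:RL}
g_\mu\longrightarrow\text{(mean value of $g$)}\quad\text{weak-star in $L^\infty(\T^4)$ as }\mu\to\infty .
\end{equation}
We call a continuous field $Z\colon\T_N\longrightarrow\R^4$ \emph{solenoidal} if it has mean value zero and its distributional divergence vanishes. For a bounded field $H\colon\T^4\longrightarrow\R^4$ we consider the seminorm
\[
\|H\|_*:=\sup\Bigl\{\Bigl|\int_{\T^4}H\cdot\nabla f\Bigr|\colon f\in W^{1,1}(\T^4),\ \int_{\T^4}|\nabla f|\leq1\Bigr\}\leq\|H\|_\infty .
\]
It is almost unaffected by rapidly oscillating solenoidal perturbations, even if they vary from point to point.

\begin{lemma}\label{lem:twoscale}
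Let $P$ be a compact metric space and let $\Xi\colon P\times\T^4\times\T_N\longrightarrow\R^4$ be a continuous map such that $\Xi(p,x,\cdot)$ is solenoidal for all $p$ and $x$. Then
\[
\sup_{p\in P}\bigl\|x\longmapsto\Xi(p,x,\mu x)\bigr\|_*\longrightarrow0
\]
as $\mu\to\infty$ through the multiples of $N$.
\end{lemma}

\begin{proof}
Using partitions of unity, we can approximate $\Xi$ uniformly by finite sums of terms $\alpha(p)\chi(x)Z(y)$, where $\alpha$ is continuous, $\chi$ is smooth and $Z=\Xi(p_0,x_0,\cdot)$ for some $p_0$ and $x_0$. It is therefore enough to show that $\|\chi Z_\mu\|_*\to0$. In the definition of $\|\cdot\|_*$ we may assume that $\int f=0$, and these functions $f$ form a relatively compact subset of $L^1(\T^4)$ by the theorems of Poincar\'e and Rellich. Since $Z_\mu$ is divergence-free,
\[
\int\chi Z_\mu\cdot\nabla f=-\int f\,\nabla\chi\cdot Z_\mu ,
\]
and by \eqref{eq:RL} the right-hand side tends to zero uniformly on compact subsets of $L^1(\T^4)$.
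\end{proof}

\section{Sign patterns with small averages on all hyperplanes}\label{sec:fields}

In this section we work in $\R^4$ with real scalars, and $e_1,\dots,e_4$ is the canonical basis. Our goal is Proposition \ref{prop:fields}, which is the only place where the dimension plays a role.

Fix a smooth function $\theta\colon\R^4\longrightarrow[0,1]$ which is positive exactly on the open ball of radius $1/2$ centred at the origin. Put $a:=(\frac12,\frac12,\frac12,\frac12)$ and $\phi:=\theta-\theta(\cdot-a)$. Distinct points of $\Gamma:=\Z^4\cup(\Z^4+a)$ are at distance at least $1$, so the open balls of radius $1/2$ centred at them are pairwise disjoint.

\begin{definition}
A \emph{pattern of period $N$} is a function on $\T_N$ of the form
\[
\rho=\sum_{z\in\Z^4}\varepsilon_z\,\phi(\cdot-z),
\]
where the signs $\varepsilon_z=\pm1$ depend only on $z$ modulo $N\Z^4$.
\end{definition}

Every pattern is smooth, has mean value zero and satisfies $|\rho|\leq1$, and its derivatives have bounds which do not depend on the signs. The function $\rho^2=\sum_{\gamma\in\Gamma}\theta^2(\cdot-\gamma)$ is the same for all patterns, and we denote its mean value by $m_0>0$.

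Fix also a smooth radial function $\kappa\geq0$ on $\R^4$ which is positive exactly on the open unit ball and has integral $1$ over the hyperplanes through the origin. For $\nu$ in the unit sphere $S^3$, $r>0$ and a smooth function $g$, we define
\[
A_{r,\nu}g(x):=\int_{\nu^\perp}\kappa(y)\,g(x+ry)\,dy,\qquad
M_{r,\nu}g(x):=\int_{\nu^\perp}y\,\kappa(y)\,g(x+ry)\,dy .
\]
The field $M_{r,\nu}g$ takes values in $\nu^\perp$, and differentiation under the integral sign gives
\begin{equation}\label{eq:div}
\operatorname{div}M_{r,\nu}g=\frac{\partial}{\partial r}A_{r,\nu}g .
\end{equation}

The first lemma is a variant of \cite[Lemma 5.1]{Pham}. Its proof uses the same recursive choice of signs, which is attributed there to A.~Iosevich and M.~Kolountzakis. We give the details because we need different averages and different profiles.

\begin{lemma}\label{lem:signs}
There are a constant $C_1$ and patterns $\rho$ of arbitrarily large period $N$ such that
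\[
\|A_{r,\nu}g\|_\infty+\|M_{r,\nu}g\|_\infty\leq C_1\min\{1,r^{-6/5}\}
\]
for all $g\in\{\rho,\partial_1\rho,\dots,\partial_4\rho\}$, $\nu\in S^3$ and $0<r\leq N$.
\end{lemma}

\begin{proof}
The letter $C$ stands for constants depending only on $\theta$ and $\kappa$. Put $L_1=1$ and $L_{j+1}=2^jL_j$. We define $\phi_1:=\phi$ and
\[
\phi_{j+1}:=\sum_{u\in\{0,\dots,2^j-1\}^4}\delta_u\,\phi_j(\cdot-L_ju),
\]
with signs $\delta_u$, depending on $j$, to be chosen. Thus $\phi_j$ is a signed sum of the translates of $\phi$ by the points of $\{0,\dots,L_j-1\}^4$. It vanishes for $|x|\geq2L_j$, and its derivatives of order at most two are bounded by $C$. For a compactly supported continuous function $g$ write
\[
T(g;\nu,t,\xi):=\int_{\{x\cdot\nu=t\}}g(x)e^{i\xi\cdot x}\,dx ,
\]
and let $D_j$ be the supremum of $|T(g;\nu,t,\xi)|$ over $g\in\{\phi_j,\partial_1\phi_j,\dots,\partial_4\phi_j\}$, $\nu\in S^3$, $t\in\R$ and $|\xi|\leq1$.

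Suppose that $\phi_j$ has been chosen, and take the $\delta_u$ at random. Fix $\nu$, $t$ and $|\xi|\leq1$, and let $g$ be $\phi_{j+1}$ or one of its first derivatives. Then $T(g;\nu,t,\xi)=\sum_u\delta_uc_u$, where $|c_u|\leq D_j$ and $c_u=0$ unless $|t-L_ju\cdot\nu|\leq2L_j$. Some coordinate of $\nu$ has modulus at least $1/2$, so at most $9\cdot2^{3j}$ of the $c_u$ are non-zero. Hoeffding's inequality, applied to the real and imaginary parts, gives
\[
\mathbb P\bigl(|T(g;\nu,t,\xi)|>3\lambda\,2^{3j/2}D_j\bigr)\leq4e^{-\lambda^2/4}\qquad(\lambda>0).
\]
Whatever the signs are, $T(g;\nu,t,\xi)$ vanishes for $|t|\geq2L_{j+1}$, and it is $CL_{j+1}^4$-Lipschitz in $(\nu,t,\xi)$ on the remaining parameter set. Indeed, the integral extends over a three-dimensional ball of radius $2L_{j+1}$, and a change of size $\epsilon$ in the parameters moves this ball rigidly and changes the integrand by at most $CL_{j+1}\epsilon$. Hence the supremum over all parameters exceeds by at most $1$ the maximum over a fixed set of at most $CL_{j+1}^{33}$ parameters. Since $\log L_{j+1}\leq j^2$, the union bound with $\lambda=Cj$ provides signs for which
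\[
D_{j+1}\leq Cj\,2^{3j/2}D_j+1 .
\]
With this choice, $D_{j+1}+1\leq2^{8j/5}(D_j+1)$ for all large $j$, and so $D_j\leq CL_j^{8/5}$ for all $j$.

Now take any $J\in\N$, and let $N:=L_J$ and $\rho:=\sum_{u\in\Z^4}\phi_J(\cdot-Nu)$. For every $j\leq J$, the pattern $\rho$ is a signed sum of the translates of $\phi_j$ by the points of $L_j\Z^4$. The required estimate is obvious for $r\leq1$. If $1<r\leq N$, choose $j\leq J$ with $L_{j-1}<r\leq L_j$, and note that $L_j\leq CL_{j-1}^{9/8}\leq Cr^{9/8}$. Let $g$ be as in the statement and let $x\in\R^4$. On the ball of centre $x$ and radius $r$, the function $g$ agrees with a signed sum $\tilde g$ of at most $C$ translates of $\phi_j$ or of one of its first derivatives. Let $w$ be $\kappa$ or one of the functions $y_i\kappa(y)$, and write $w(y)=\int_{\R^4}\hat w(\xi)e^{i\xi\cdot y}\,d\xi$ with $\hat w$ in the Schwartz class. Then
\[
\Bigl|\int_{\nu^\perp}w(y)g(x+ry)\,dy\Bigr|\leq r^{-3}\int_{\R^4}|\hat w(\xi)|\,\bigl|T(\tilde g;\nu,x\cdot\nu,\xi/r)\bigr|\,d\xi .
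\]
For $|\xi|\leq r$ the last factor is at most $CD_j\leq Cr^{9/5}$. For $|\xi|>r$ it is at most $CL_j^3\leq Cr^4$, while $\int_{|\xi|>r}|\hat w|\leq Cr^{-4}$. So the right-hand side is at most $Cr^{-6/5}$.
\end{proof}

In contrast, the averages of $\rho^2$ are never small. This is the reason for placing bumps at the points of $\Z^4+a$ as well as at those of $\Z^4$.

\begin{lemma}\label{lem:square}
There is $0<c_0\leq1$ such that $A_{4,\nu}(\rho^2)\geq c_0$ everywhere, for every pattern $\rho$ and every $\nu\in S^3$.
\end{lemma}

\begin{proof}
The function $(x,\nu)\longmapsto A_{4,\nu}(\rho^2)(x)$ is continuous on $\T^4\times S^3$ and does not depend on the pattern. So we only have to show that the hyperplane $x+\nu^\perp$ contains a point at distance less than $4$ from $x$ and less than $1/2$ from $\Gamma$.

Choose $z\in\Z^4$ with $|x-z|\leq1$ and $i$ with $|\nu_i|\geq1/2$. The hyperplane contains a point $y=z+te_i$ with $|t|\leq2$, and then $|y-x|\leq3$. If $t\notin\frac12+\Z$, the point $y$ works. Otherwise, $y$ lies on the sphere of radius $1/2$ centred at $y-\frac12e_i\in\Z^4$. If $\nu\neq\pm e_i$, the hyperplane is not tangent to this sphere, so it contains points of the open ball as close to $y$ as we wish. If $\nu=\pm e_i$, it contains the point $y-\frac12e_i+a\in\Gamma$, whose distance to $y$ is less than $1$.
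\end{proof}

We can now produce the three fields announced in the introduction. The first of them is of the kind used in \cite[Section 5]{Pham}.

\begin{proposition}\label{prop:fields}
There is a constant $C_0\geq1$ with the following property. For every $\eta>0$ there are a pattern $\rho$, of some period $N$, and continuous maps $V_1,V_2,V_3\colon S^3\times\T_N\longrightarrow\R^4$ bounded by $C_0$ such that, for every $\nu\in S^3$,
\begin{enumerate}[(a)]
\item the fields $V_1(\nu,\cdot)-\rho e_1$, $V_2(\nu,\cdot)$ and $V_3(\nu,\cdot)$ are solenoidal;
\item $|\nu\cdot V_1(\nu,\cdot)|\leq\eta$, \ $|\nu\cdot V_2(\nu,\cdot)-\rho|\leq\eta$ \ and \ $\nu\cdot V_3(\nu,\cdot)\leq\rho^2-c_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\rho$ from Lemma \ref{lem:signs} with $C_1N^{-6/5}\leq\eta$. For a smooth function $g$ on $\T_N$, a unit vector $v$ and $L>0$, consider the field
\[
Z_\nu(g,v,L):=(g-A_{L,\nu}g)\,v+\int_0^LM_{r,\nu}(v\cdot\nabla g)\,dr .
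\]
Both summands have mean value zero. By \eqref{eq:div}, the divergence of the second one is $A_{L,\nu}(v\cdot\nabla g)-v\cdot\nabla g$, which cancels the divergence of the first. So $Z_\nu(g,v,L)$ is solenoidal, and
\[
\nu\cdot Z_\nu(g,v,L)=(\nu\cdot v)(g-A_{L,\nu}g).
\]
We define
\begin{gather*}
V_1(\nu,\cdot):=\rho e_1-Z_\nu(\rho,e_1,N),\\
V_2(\nu,\cdot):=Z_\nu(\rho,\nu,N),\qquad V_3(\nu,\cdot):=Z_\nu(\rho^2,\nu,4).
\end{gather*}
These maps are continuous and satisfy (a), and (b) follows from Lemmas \ref{lem:signs} and \ref{lem:square}. Since $\int_0^\infty\min\{1,r^{-6/5}\}\,dr<\infty$, Lemma \ref{lem:signs} bounds $V_1$ and $V_2$ by a constant independent of $N$. Finally, $V_3$ does not depend on the pattern.
\end{proof}

\section{A complemented copy of \texorpdfstring{$H^1$}{H1} in dimension at least four}\label{sec:positive}

This section is devoted to the following result.

\begin{theorem}\label{thm:positive}
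Let $k\geq1$ and $n\geq4$. Then $W^{k,1}(\T^n)$ contains a complemented copy of $\Hd$, both for real and for complex scalars.
\end{theorem}

We keep working with real scalars. With the constants $c_0$ and $C_0$ of the previous section, put
\[
\tau:=\frac{c_0}{17C_0^2}\qquad\text{and}\qquad\Psi(y):=1+\tau(y+y^2).
\]
The proof needs two preparatory results. The first one describes a single step of the construction. We are given a field $H$ whose length is controlled by $\Psi(Y)$, for some function $Y$. We may add an oscillating term to the functional represented by $H$ at a quadratic cost, and we may add an oscillating term to $Y$ at no cost.

\begin{lemma}\label{lem:step}
Let $P$ be a compact metric space, $\beta\geq0$ and $\eta>0$. Let $H\colon P\times\T^4\longrightarrow\R^4$ and $Y,s,t\colon P\times\T^4\longrightarrow\R$ be continuous maps with
\[
|s|\leq Y\leq1,\qquad|t|\leq1,\qquad|H|\leq\Psi(Y)+\beta .
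\]
Then there is a pattern $\rho$, of some period $N$, such that for every sufficiently large multiple $\mu$ of $N$ there is a continuous map $H'\colon P\times\T^4\longrightarrow\R^4$ satisfying
\begin{gather}
|H'|\leq\Psi(Y+s\rho_\mu)+\tau t^2+\beta+\eta,\label{eq:step1}\\
\|H'-H-\tau t\rho_\mu e_1\|_*\leq\eta\quad\text{for every value of the parameter $p\in P$.}\label{eq:step2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\rho,V_1,V_2,V_3$ be given by Proposition \ref{prop:fields} for $\eta$. At the points $(p,x)$ where $H\neq0$, put $\nu:=H/|H|$ and
\[
G(p,x,y):=\tau\bigl(tV_1(\nu,y)+(1+2Y)sV_2(\nu,y)+s^2V_3(\nu,y)\bigr)\qquad(y\in\T_N),
\]
where $\nu$, $Y$, $s$ and $t$ are evaluated at $(p,x)$. Since $|G|\leq\tau C_0(|t|+4|s|)$, the choice of $\tau$ gives
\begin{equation}\label{eq:G}
|G|\leq\tfrac12\qquad\text{and}\qquad|G|^2\leq17\tau^2C_0^2(s^2+t^2)=\tau c_0(s^2+t^2).
\end{equation}
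Take a continuous function $\zeta\colon[0,\infty)\longrightarrow[0,1]$ which vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. The map
\[
\Xi(p,x,y):=\zeta(|H|)\bigl(G(p,x,y)-\tau t\rho(y)e_1\bigr),
\]
extended by zero where $H=0$, is continuous, and it is solenoidal in $y$ by Proposition \ref{prop:fields}(a). We define
\[
H'(p,x):=H(p,x)+\tau t\rho(\mu x)e_1+\Xi(p,x,\mu x).
\]
By Lemma \ref{lem:twoscale}, inequality \eqref{eq:step2} holds for all large $\mu$.

Let us prove \eqref{eq:step1}, with $G$ evaluated at $(p,x,\mu x)$. If $|H|<\frac12$, then $H'-H$ is a convex combination of $G$ and $\tau t\rho_\mu e_1$. Hence $|H'|\leq1\leq\Psi(Y+s\rho_\mu)$, because $Y+s\rho_\mu\geq0$. If $|H|\geq\frac12$, then $H'=H+G$, and the concavity of the square root gives
\[
|H'|=\bigl(|H|^2+2|H|\,\nu\cdot G+|G|^2\bigr)^{1/2}\leq|H|+\nu\cdot G+|G|^2 .
\]
By Proposition \ref{prop:fields}(b),
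\[
\nu\cdot G\leq\tau\bigl((1+2Y)s\rho_\mu+s^2\rho_\mu^2-c_0s^2+4\eta\bigr)\leq\Psi(Y+s\rho_\mu)-\Psi(Y)-\tau c_0s^2+\eta .
\]
Adding \eqref{eq:G} and the hypothesis on $|H|$, we obtain \eqref{eq:step1}.
\end{proof}

We will apply the lemma with the compact metrisable space
\[
P:=\Bigl\{(b,y)\in[-1,1]^{\Dy}\times[0,1]^{\Dy}\colon\ y_I+b_I^2=\frac{y_{I^+}+y_{I^-}}2\ \text{ for all }I\in\Dy\Bigr\},
\]
endowed with the product topology. If $b$ is a Carleson family, then $u_I(b)=b_I^2+\frac12(u_{I^+}(b)+u_{I^-}(b))$, so
\begin{equation}\label{eq:inP}
\bigl(b,(1-u_I(b))_{I\in\Dy}\bigr)\in P .
\end{equation}
The second preparatory result provides a tree of sets, together with the functions and the functionals which will play the role of the Haar system and of its biorthogonal system. We write $\langle\cdot,\cdot\rangle$ for the inner product of $W^{k,2}(\T^4)$.

\begin{proposition}\label{prop:tree}
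Let $k\geq1$. There are a constant $K_0$, open sets $U_I\subset\T^4$ and smooth functions $f_I$, $g_I$ on $\T^4$ $(I\in\Dy)$ such that, writing $\Lambda_I(f):=\int g_I\,\partial_1^kf$, we have:
\begin{enumerate}[(a)]
\item $|U_I|\leq4|I|$, and $U_I\subset U_J$ whenever $I\subset J$;
\item $f_I$ has compact support in $U_I$, \ $\|f_I\|_{k,2}^2\leq K_0|I|$ \ and \ $\Lambda_I(f_I)\geq|I|/2$;
\item $|\Lambda_I(f_J)|+|\langle f_I,f_J\rangle|\leq\frac1{16}|I|^3|J|^3$ whenever $I\neq J$;
\item $\bigl\|\sum_Ib_Ig_Ie_1\bigr\|_*\leq4/\tau$ for every Carleson family $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
We will construct smooth functions $\omega_I\colon\T^4\longrightarrow[0,1]$ with $\omega_{[0,1)}=1$, $\omega_I=\omega_{I^+}+\omega_{I^-}$ and
\begin{equation}\label{eq:omega}
\int\omega_I<2|I|,\qquad\int\omega_I(2\omega_I-1)>\frac{|I|}2 .
\end{equation}
The sets $U_I:=\{\omega_I>\frac12\}$ will then satisfy (a).

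Enumerate $\Dy$ as $I_1,I_2,\dots$ in order of non-increasing length. Let $\mathcal P_l$ be the partition of $[0,1)$ obtained by halving $I_1,\dots,I_l$ in turn, so that $\mathcal P_0=\{[0,1)\}$ and $I_l\in\mathcal P_{l-1}$. At stage $l$ we define $f_{I_l}$, $g_{I_l}$ and $\omega_{I_l^\pm}$, together with a continuous map $H_l\colon P\times\T^4\longrightarrow\R^4$ such that, for all $(b,y)\in P$,
\begin{equation}\label{eq:induction}
\begin{gathered}
|H_l|\leq\Psi\Bigl(\sum_{J\in\mathcal P_l}y_J\omega_J\Bigr)+1-2^{-l},\\
\Bigl\|H_l-\tau\sum_{i=1}^lb_{I_i}g_{I_i}e_1\Bigr\|_*\leq1-2^{-l}.
\end{gathered}
\end{equation}
Property (d) follows from \eqref{eq:inP} and \eqref{eq:induction} by taking $l$ large, since $\sum_{J\in\mathcal P_l}\omega_J=1$ and $\Psi\leq2$ on $[0,1]$.

We start with $H_0=0$. Suppose that the first $l-1$ stages have been completed, and write $I=I_l$ and $\omega=\omega_I$. For a continuous function $v\colon\T^4\longrightarrow[-1,1]$ we put
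\[
Y[v]:=\sum_{J\in\mathcal P_{l-1}\setminus\{I\}}y_J\omega_J+\omega\,\Bigl(\frac{1+v}2\,y_{I^+}+\frac{1-v}2\,y_{I^-}\Bigr),
\]
which is a continuous function from $P\times\T^4$ to $[0,1]$. Stage $l$ has two steps.

\emph{Step 1: the functions $f_I$ and $g_I$.} Apply Lemma \ref{lem:step} to $H_{l-1}$ with
\[
Y=\sum_{J\in\mathcal P_{l-1}}y_J\omega_J,\qquad s=0,\qquad t=b_I\omega,\qquad\beta=1-2^{-l+1},\qquad\eta=2^{-l-1}.
\]
We obtain a pattern $\rho$ and, for each large multiple $\mu$ of its period, a map which we call $H^{(0)}$. The definition of $P$ gives $Y+b_I^2\omega=Y[0]$. As $\Psi'\geq\tau$ on $[0,1]$ and $t^2\leq b_I^2\omega$, it follows that
\[
|H^{(0)}|\leq\Psi(Y[0])+\beta+2^{-l-1}.
\]
By \eqref{eq:omega} we have $\int_{U_I}\omega\geq\int\omega(2\omega-1)>|I|/2$, so there is a smooth function $0\leq\chi\leq1$ with compact support in $U_I$ such that $\int\chi\omega>|I|/2$. Let
\[
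\psi:=\frac{(-1)^k\,\partial_1^k\rho}{\int_{\R^4}(\partial_1^k\phi)^2},\qquad g_I:=\omega\rho_\mu,\qquad f_I:=\mu^{-k}\chi\psi_\mu .
\]
Integration by parts shows that $\rho\,\partial_1^k\psi$ has mean value $1$. The derivatives of $\psi$ of order $k$ have mean value zero and are bounded by a constant which does not depend on the pattern. By the Leibniz rule, as $\mu\to\infty$ we have $\partial^\alpha f_I\to0$ uniformly for $|\alpha|<k$, and $\partial^\alpha f_I-\chi(\partial^\alpha\psi)_\mu\to0$ uniformly for $|\alpha|=k$. Using \eqref{eq:RL} and $|U_I|\leq4|I|$, we conclude that
\begin{itemize}
\item $\Lambda_I(f_I)\to\int\chi\omega>|I|/2$;
\item $\limsup\|f_I\|_{k,2}^2<K_0|I|$, for a constant $K_0$ depending only on $k$ and $\theta$;
\item $f_I\to0$ weakly in $W^{k,2}(\T^4)$, and $g_I\to0$ weakly in $L^2(\T^4)$.
\end{itemize}
So we can fix $\mu$ such that (b) holds for $I$, and (c) holds for the pairs $(I,I_i)$ and $(I_i,I)$ with $i<l$.

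\emph{Step 2: the functions $\omega_{I^+}$ and $\omega_{I^-}$.} Fix $\delta>0$, to be specified below. Starting from $v_0=0$ and $H^{(0)}$, we construct smooth functions $v_i\colon\T^4\longrightarrow[-1,1]$ and continuous maps $H^{(i)}$ such that
\begin{equation}\label{eq:split}
\begin{gathered}
\Bigl|\int\omega v_i\Bigr|<\delta,\qquad\Bigl|\int\omega^2v_i\Bigr|<\delta,\\
|H^{(i)}|\leq\Psi(Y[v_i])+\beta+2^{-l}-2^{-l-1-i}.
\end{gathered}
\end{equation}
We stop as soon as $q_i:=\int\omega^2(1-v_i^2)$ is smaller than $\delta$. If $q_i\geq\delta$, we apply Lemma \ref{lem:step} to $H^{(i)}$, with the additive constant in \eqref{eq:split} and with
\[
Y=Y[v_i],\qquad s=\tfrac14\,\omega(1-v_i^2)(y_{I^+}-y_{I^-}),\qquad t=0,\qquad\eta=2^{-l-2-i}.
\]
This is allowed, because $\frac12(1-v_i^2)\leq1-|v_i|$ and hence $|s|\leq\frac12\omega(1-|v_i|)(y_{I^+}+y_{I^-})\leq Y[v_i]$. We get a new pattern $\rho$ and, for each large multiple $\mu$ of its period, a map $H^{(i+1)}$. Put
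\[
v_{i+1}:=v_i+\tfrac12(1-v_i^2)\rho_\mu .
\]
Then $|v_{i+1}|\leq1$ and $Y[v_{i+1}]=Y[v_i]+s\rho_\mu$, so the last inequality of \eqref{eq:split} holds for $i+1$. By \eqref{eq:RL}, the first two also hold when $\mu$ is large, and
\[
\lim_{\mu\to\infty}q_{i+1}=q_i-\frac{m_0}4\int\omega^2(1-v_i^2)^2\leq q_i-\frac{m_0}4q_i^2 ,
\]
by the Cauchy--Schwarz inequality. We fix $\mu$ so large that, in addition, $q_{i+1}\leq q_i-m_0\delta^2/8$. The process therefore stops at some index $i$, and we set
\[
\omega_{I^\pm}:=\omega\,\frac{1\pm v_i}2,\qquad H_l:=H^{(i)} .
\]
We have $Y[v_i]=\sum_{J\in\mathcal P_l}y_J\omega_J$, and the values of $\eta$ used in the two steps add up to less than $2^{-l}$. Hence \eqref{eq:induction} follows from \eqref{eq:split} and \eqref{eq:step2}. Finally,
\[
\int\omega_{I^\pm}=\frac12\int\omega\pm\frac12\int\omega v_i,\qquad
\int\omega_{I^\pm}^2=\frac12\int\omega^2\pm\frac12\int\omega^2v_i-\frac{q_i}4 .
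\]
These numbers differ from $\frac12\int\omega$ and $\frac12\int\omega^2$ by less than $\delta$. The inequalities \eqref{eq:omega} for $I$ are strict, so they pass to $I^+$ and $I^-$ if $\delta$ was chosen small enough in terms of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The complex case follows from the real one by complexifying the operators. Averaging over the last $n-4$ variables shows that $W^{k,1}(\T^n)$ contains a complemented copy of $W^{k,1}(\T^4)$. So we assume that $n=4$ and use the objects of Proposition \ref{prop:tree}.

Define $Sx:=\sum_Ix_If_I$ for finitely supported $x\in\Hd$. Let $a$ be an atom associated with $J\in\Dy$. Since $\sum_{I\in\Dy}|I|^2=2$, properties (b) and (c) give
\[
\|Sa\|_{k,2}^2\leq K_0\sum_Ia_I^2|I|+\frac1{16}\Bigl(\sum_I|a_I||I|^3\Bigr)^2\leq(K_0+1)\sum_Ia_I^2|I|\leq\frac{K_0+1}{|J|}.
\]
The function $Sa$ is supported in $U_J$, so $\|Sa\|_{k,1}\leq|U_J|^{1/2}\|Sa\|_{k,2}\leq2(K_0+1)^{1/2}$. By Proposition \ref{prop:classical}(b), $S$ extends to a bounded operator from $\Hd$ to $W^{k,1}(\T^4)$.

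For $f\in W^{k,1}(\T^4)$ define $Rf:=(\Lambda_I(f)/|I|)_{I\in\Dy}$. If $b$ is a Carleson family, then (d) gives
\begin{equation}\label{eq:R}
\Bigl|\sum_Ib_I\Lambda_I(f)\Bigr|=\Bigl|\int\Bigl(\sum_Ib_Ig_Ie_1\Bigr)\cdot\nabla(\partial_1^{k-1}f)\Bigr|\leq\frac4\tau\,\|f\|_{k,1}.
\end{equation}
A Carleson family remains so if some of its entries are replaced by zero. By Proposition \ref{prop:classical}(a), the restriction of $Rf$ to any finite subset of $\Dy$ therefore has norm at most $4C_H\tau^{-1}\|f\|_{k,1}$. By monotone convergence in \eqref{eq:H1}, $R$ is a bounded operator into $\Hd$.

It remains to see that $RS$ is invertible. Write $RS=\Delta+\Theta$, where $\Delta$ is the diagonal operator with entries $\Lambda_I(f_I)/|I|\geq\frac12$. Since $|x_J||J|\leq\|x\|$ and $\|h_I\|=|I|$, property (c) yields
\[
\|\Theta x\|\leq\sum_J\sum_{I\neq J}|x_J||\Lambda_I(f_J)|\leq\frac{\|x\|}{16}\sum_J|J|^2\sum_I|I|^3\leq\frac{\|x\|}4 .
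\]
The basis $(h_I)$ is $1$-unconditional, so $\Delta$ is invertible and $\|\Delta^{-1}\|\leq2$. Hence $RS$ is invertible, and $(RS)^{-1}R$ is a left inverse of $S$.
\end{proof}

The theorem passes to other domains and to functions of bounded variation. We write $BV^k(\Omega)$ for the space of functions in $W^{k-1,1}(\Omega)$ whose derivatives of order $k$ are finite measures.

\begin{corollary}\label{cor:BV}
Let $k\geq1$, $n\geq4$, and let $\Omega$ be $\T^n$ or a non-empty open subset of $\R^n$. Then $W^{k,1}(\Omega)$ and $BV^k(\Omega)$ contain a complemented copy of $\Hd$, and their duals contain a complemented copy of dyadic $BMO$.
\end{corollary}

\begin{proof}
The functions $g_I$ are smooth, so the functionals $\Lambda_I$ make sense on $BV^k(\T^4)$. By mollification, \eqref{eq:R} holds there with the norm of $BV^k$. Thus $R$ extends to $BV^k(\T^4)$, and the identity of $\Hd$ factors through the inclusion of $W^{k,1}(\T^n)$ into $BV^k(\T^n)$.

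If $\Omega\subset\R^n$, we may assume after a translation and a dilation that $[-2,2]^n\subset\Omega$. Take $\chi\in C_c^\infty((-1,1)^n)$ whose integer translates add up to $1$, and $\tilde\chi\in C_c^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$. The map $f\longmapsto\tilde\chi f$ is bounded from $W^{k,1}(\T^n)$ to $W^{k,1}(\Omega)$, and the map $u\longmapsto\sum_{z\in\Z^n}(\chi u)(\cdot+z)$ is bounded from $BV^k(\Omega)$ to $BV^k(\T^n)$. Their composition is the inclusion above. The last assertion follows by taking adjoints.
\end{proof}

\section{Hardy spaces in several variables}\label{sec:negative}

In the previous section each dyadic interval received one oscillating function, and its two halves were separated afterwards, at finer scales. To embed $\Hd(\ell_2)$ in the same way, each interval would need infinitely many scales before being split. The next theorem shows that no other construction avoids this difficulty.

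\begin{theorem}\label{thm:negative}
Let $k,n\geq1$. Then $W^{k,1}(\T^n)$ does not contain a complemented copy of $\Hd(\ell_2)$, either for real or for complex scalars.
\end{theorem}

We first attach a limit square function to each operator from $\ell_2$ into the Sobolev space. From now on, $(e_j)$ denotes the unit vector basis of $\ell_2$.

\begin{lemma}\label{lem:blocks}
Let $T\colon\ell_2\longrightarrow W^{k,1}(\T^n)$ be an operator with $\|T\|\leq1$. There are finitely supported unit vectors $c^{(r)}\in\ell_2$ $(r\in\N)$, with non-negative entries and $c^{(r)}_j=0$ for $j<r$, such that the functions
\[
Q_r:=\Bigl(\sum_j\bigl(c^{(r)}_j\bigr)^2|\nabla_kTe_j|^2\Bigr)^{1/2}
\]
converge in $L^1(\T^n)$ to a function $\sigma$ with $\int\sigma\leq2$.
\end{lemma}

\begin{proof}
Given a sequence of non-negative measurable functions, one can choose for each $r$ a finite convex combination of its terms of index at least $r$, in such a way that these combinations converge almost everywhere in $[0,\infty]$; see \cite[Lemma A1.1]{DS}. Applying this to $|\nabla_kTe_j|^2$, we get vectors $c^{(r)}$ for which $Q_r$ converges almost everywhere. By \eqref{eq:Khintchine},
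\[
Q_r\leq2\,\E\Bigl|\nabla_kT\Bigl(\sum_j\varepsilon_jc^{(r)}_je_j\Bigr)\Bigr| .
\]
The image under $T$ of the unit ball of $\ell_2$ is weakly compact, so the functions $|\nabla_kTx|$ with $\|x\|\leq1$ are uniformly integrable by the Dunford--Pettis theorem. Hence the $Q_r$ are uniformly integrable and $\int Q_r\leq2$. Vitali's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Suppose that $S\colon\Hd(\ell_2)\longrightarrow W^{k,1}(\T^n)$ and $R\colon W^{k,1}(\T^n)\longrightarrow\Hd(\ell_2)$ satisfy $RS=\mathrm{Id}$, $\|S\|\leq1$ and $\|R\|\leq K$. For $I\in\Dy$ and $j\in\N$, let $f_{I,j}:=S(|I|^{-1}h_I\otimes e_j)$, and let $\Lambda_{I,j}(f)$ be $|I|$ times the $j$-th coordinate of $(Rf)_I$. Then $\Lambda_{I,j}(f_{I,j})=1$.

For each $I$, apply Lemma \ref{lem:blocks} to the contraction $e_j\longmapsto f_{I,j}$, and denote by $c^{(I,r)}$, $Q_{I,r}$ and $\sigma_I$ the resulting objects. With independent random signs $\varepsilon_{I,j}$, put
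\[
F_{I,r}:=\sum_j\varepsilon_{I,j}c^{(I,r)}_jf_{I,j},\qquad\Phi_{I,r}:=\sum_j\varepsilon_{I,j}c^{(I,r)}_j\Lambda_{I,j}.
\]
The embedding of $W^{k,1}(\T^n)$ into $W^{k-1,1}(\T^n)$ is compact (here $W^{0,1}=L^1$), so
\begin{equation}\label{eq:lower}
\|F_{I,r}\|_{k-1,1}\longrightarrow0\quad\text{as $r\to\infty$, uniformly in the signs.}
\end{equation}
Let $\Dy_N$ consist of the first $N$ generations of $\Dy$. For every choice of signs, $\sum_{I\in\Dy_N}|I|F_{I,r}$ is the image under $S$ of a vector of norm $\sqrt N$. Using \eqref{eq:Khintchine} and letting $r\to\infty$, we get
\begin{equation}\label{eq:upper}
\int\Bigl(\sum_{I\in\Dy_N}|I|^2\sigma_I^2\Bigr)^{1/2}\leq2\sqrt N .
\end{equation}
We will contradict this by showing that a fixed part of the mass of each $\sigma_I$ lies on a set $E_I$, where the sets $E_I$ have bounded overlap.

Fix a free ultrafilter $\mathcal U$ on $\N$, and define linear functionals on $C^\infty(\T^n)$ by
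\[
\pi_I(\varphi):=\lim_{r,\,\mathcal U}\E\,\Phi_{I,r}(\varphi F_{I,r}).
\]
Note that $\pi_I(1)=1$. Let $\mathcal S\subset\Dy$ be a finite family which is either totally ordered by inclusion or pairwise disjoint. In both cases, the intervals $I\in\mathcal S$ contain pairwise disjoint subsets of measure at least $|I|/2$. Thus $\sum_{I\in\mathcal S}|I||x_I|\leq2\|x\|$ for all $x\in\Hd(\ell_2)$, and so $\|\sum_{I\in\mathcal S}\Phi_{I,r}\|\leq2K$. Take smooth functions $\varphi_I$ $(I\in\mathcal S)$. By the independence of the signs, the Leibniz rule, \eqref{eq:lower} and \eqref{eq:Khintchine},
\begin{align*}
\Bigl|\sum_{I\in\mathcal S}\E\,\Phi_{I,r}(\varphi_IF_{I,r})\Bigr|
&=\Bigl|\E\Bigl(\sum_{I\in\mathcal S}\Phi_{I,r}\Bigr)\Bigl(\sum_{I\in\mathcal S}\varphi_IF_{I,r}\Bigr)\Bigr|\\
&\leq2K\,\E\int\Bigl|\sum_{I\in\mathcal S}\varphi_I\nabla_kF_{I,r}\Bigr|+o(1)\\
&\leq2K\int\Bigl(\sum_{I\in\mathcal S}|\varphi_I|^2Q_{I,r}^2\Bigr)^{1/2}+o(1)
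\end{align*}
as $r\to\infty$. Consequently,
\begin{equation}\label{eq:pi}
\Bigl|\sum_{I\in\mathcal S}\pi_I(\varphi_I)\Bigr|\leq2K\int\Bigl(\sum_{I\in\mathcal S}|\varphi_I|^2\sigma_I^2\Bigr)^{1/2}.
\end{equation}
The case $\mathcal S=\{I\}$ shows that $\pi_I(\varphi)=\int\varphi\,w_I\sigma_I$ for a measurable function $w_I$ with $|w_I|\leq2K$, which we take to be zero where $\sigma_I=0$. By density, \eqref{eq:pi} holds for all $\varphi_I\in L^1(\sigma_I\,dx)$. Choosing $\varphi_I=\one_E\overline{w_I}/\sigma_I$ on $\{\sigma_I>0\}$, with $E$ an arbitrary measurable set, we deduce that
\begin{equation}\label{eq:w}
\sum_{I\in\mathcal S}|w_I|^2\leq4K^2\quad\text{almost everywhere.}
\end{equation}

Put $E_I:=\{|w_I|>\frac14\}$. Since $\int\sigma_I\leq2$, we have $1=\int w_I\sigma_I\leq\frac12+2K\int_{E_I}\sigma_I$, that is,
\begin{equation}\label{eq:mass}
\int_{E_I}\sigma_I\geq\frac1{4K}.
\end{equation}
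Let $M:=64K^2$. There are only countably many families $\mathcal S$. So, by \eqref{eq:w}, for almost every $x$ the family $\{I\in\Dy\colon x\in E_I\}$ has no totally ordered subfamily and no pairwise disjoint subfamily with more than $M$ members. Removing its maximal intervals repeatedly, we split it into at most $M$ pairwise disjoint subfamilies, and hence it has at most $M^2$ members. By \eqref{eq:mass}, the Cauchy--Schwarz inequality and \eqref{eq:upper},
\[
\frac N{4K}\leq\int\sum_{I\in\Dy_N}|I|\,\sigma_I\one_{E_I}\leq M\int\Bigl(\sum_{I\in\Dy_N}|I|^2\sigma_I^2\Bigr)^{1/2}\leq2M\sqrt N ,
\]
which is impossible for large $N$.
\end{proof}

Combining our two theorems, we obtain the characterisation announced in the introduction.

\begin{corollary}\label{cor:main}
Let $k,m,n\geq1$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $H^1(\D^m)$ is isomorphic to a complemented subspace of the complex space $W^{k,1}(\T^n)$;
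\item $m=1$ and $n\geq4$.
\end{enumerate}
\end{corollary}

\begin{proof}
(ii)$\Rightarrow$(i) follows from Theorem \ref{thm:positive} and Proposition \ref{prop:classical}(c).

(i)$\Rightarrow$(ii). Lemma \ref{lem:polydisc} and Theorem \ref{thm:negative} give $m=1$. The space $H^1(\D)$ contains a complemented copy of $\ell_2$ by Paley's theorem, so $n\geq4$ by Theorem \ref{thm:Pham}.
\end{proof}

We close with two comments on the relation between our results and the previously known ones.

\begin{remark}
If $\Hd$ contained a complemented copy of $\Hd(\ell_2)$, then so would $W^{1,1}(\T^4)$, by Theorem \ref{thm:positive}. Thus Theorem \ref{thm:negative} contains the theorem of Bourgain \cite{Bourgain} quoted in the introduction.
\end{remark}

\begin{remark}\label{rem:L1l2}
The proof of Theorem \ref{thm:negative} also works for the Bochner space $L^1(\T,\ell_2)$ in place of $W^{k,1}(\T^n)$: one replaces $\nabla_kf$ by $f$, and then \eqref{eq:lower} is not needed. It follows that $L^1(\T,\ell_2)$ contains no complemented copy of $\Hd$. Indeed, by \eqref{eq:Khintchine} the corresponding operators would act coordinatewise between $\Hd(\ell_2)$ and $L^1(\T,\ell_2(\ell_2))$, and the latter space is isometric to $L^1(\T,\ell_2)$. On the other hand, every countable $\ell_1$-sum of copies of $L^1$ and $\ell_2$ is isomorphic to a complemented subspace of $L^1(\T,\ell_2)$. So no such sum contains a complemented copy of the space given by Theorem \ref{thm:positive}.
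\end{remark}

\end{document}
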